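\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\affT}{\mathrm{Aff}(\TT)}
\newcommand{\horg}{\mathrm{Hor}(\Gamma)}
\newcommand{\bT}{\partial^{*}\TT}
\newcommand{\bG}{\partial^{*}\Gamma}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ms}{m_{\langle s\rangle}}

\begin{document}

\title{A short proof of the renewal theorem on the oriented tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brofferio proved that the potential kernel $g*U$ of a random walk on the affine group of a homogeneous tree extends continuously to the boundary, and she computed its limits. We give a short and self-contained proof. It rests on two facts: the Green function has finite energy, and it is additive over the sons of a vertex. These replace the study of periods, the Choquet--Deny theorem and local contraction. In the centered case a second moment is enough.

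\emph{Key words:} renewal theorem, affine group of a tree, Green function, finite energy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mu$ be the step law of a transient random walk on a locally compact group, and let $U=\sum_{n\ge0}\mu^{(n)}$. The renewal problem asks for the vague limits of the translates $g*U$ as $g$ leaves every compact set. On an Abelian group such a limit is zero or a Haar measure \cite{PS}. On the real affine group, \'Elie \cite{El} found infinitely many limits.

The group $\affT$ of isometries of a homogeneous tree fixing an end $\omega$ is a totally disconnected counterpart of the real affine group. Its random walks were studied by Cartwright, Kaimanovich and Woess \cite{CKW}, and its renewal problem was solved by Brofferio \cite[Theorems 3.6 and 3.7]{Br}. Her central step is that a limit of $g_n*U$ does not change when $g_n$ is replaced by $g_nx$. She derives this from an equicontinuity theorem of \'Elie, an analysis of a group of periods, and Guivarc'h's Choquet--Deny theorem for compact extensions of $\ZZ$. The limits are expressed through an invariant measure on the boundary. Its uniqueness comes from convergence of the walk, local contraction and the Chacon--Ornstein theorem; local contraction is still the usual route to such statements, see \cite{ABP}. The limit at $\omega$ needs a further theorem of \'Elie. We know of no other proof.

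Our purpose is to prove the whole theorem without these tools. We work with the Green function $G$ of the Markov chain induced on vertices, or on tuples of vertices, and use two observations.
\begin{itemize}
\item The group elements that change $G(z,\cdot)$ by a square summable function form a subgroup. This subgroup carries $\mu$, because $G(z,\cdot)$ has finite energy. This gives the central step.
\item Summing $G(w,y)$ over the sons $w$ of $z$ gives $G(z,y')$, where $y'$ is the father of $y$. This gives transience and the uniqueness of the invariant measure.
\end{itemize}
Finiteness of the energy of a Green function is classical; see \cite[\S2]{Wo}. From \cite{Br} we keep the ladder construction of the invariant measure and a renewal equality, both of which go back to Babillot, Bougerol and \'Elie \cite{BBE}, and a stopping argument near $\omega$. We prove all of these here, and quote only textbook facts. The moment of order $2+\varepsilon$ assumed in \cite{Br} for centered walks is lowered to a second moment.

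Section 1 fixes the notation and states the theorem. Section 2 treats the Green function and the invariant measure. Section 3 determines the limits of the potential kernel.

\section{Random walks on the affine group}

\subsection{The oriented tree}

Let $\TT$ be the homogeneous tree of degree $q+1$, with distance $d$, origin $o$ and a distinguished end $\omega$. Each vertex $z$ has a \emph{father} $z'$, its neighbor towards $\omega$, and $q$ \emph{sons}. The \emph{height} $\phi$ is defined by $\phi(o)=0$ and $\phi(z')=\phi(z)-1$. We write $y\wedge z$ for the first common vertex of the rays from $y$ and $z$ to $\omega$.

For $\beta\in\bT=\partial\TT\setminus\{\omega\}$, let $\beta_j$ be the vertex of height $j$ on the geodesic from $\beta$ to $\omega$. Any two such geodesics agree for all sufficiently negative $j$. The \emph{disc}
\[
D_z=\{\beta\in\bT:\ \beta_{\phi(z)}=z\}
\]
is compact and open, and is the disjoint union of the discs of the sons of $z$. Open subsets of $\bT$ are countable disjoint unions of discs, so inequalities between Radon measures can be checked on discs.

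\subsection{The group and its boundary}

An element $g$ of $\affT$ shifts all heights by an integer $\phi(g)$. Put $|g|=d(o,go)$. Throughout, $\Gamma$ is a closed subgroup of $\affT$ with $\phi(\Gamma)=\ZZ$ that fixes no end of $\bT$; in particular it is \emph{non-exceptional} in the sense of \cite{CKW}. For finite non-empty tuples of vertices, the sets
\[
V(\bz\to\by)=\{g\in\Gamma:\ g\bz=\by\}
\]
are compact and open and form a countable base. Vague convergence on $\Gamma$ is equivalent to convergence on each of them. It follows that $\gamma_n*\nu_n\to\gamma*\nu$ whenever $\gamma_n\to\gamma$ in $\Gamma$ and $\nu_n\to\nu$ vaguely. We set $\Gamma_z=V(z\to z)$ and $\horg=\Gamma\cap\ker\phi$. The stabilizer $K_\beta$ of $\beta\in\bT$ in $\horg$ is compact.

Fix $s\in\Gamma$ with $\phi(s)=1$. For $z$ far enough along the ray from $o$ to $\omega$ we have $s^{-1}z=z'$, so the vertices $s^jz$ form a geodesic from $\omega$ to an end $\alpha$, and $s\alpha_j=\alpha_{j+1}$. Moving the origin changes $|g|$ by a bounded amount, so we take $o=\alpha_0$. Note that $s$ normalizes $K_\alpha$, and that the stabilizer of $\alpha$ in $\Gamma$ is $\langle s\rangle K_\alpha$.

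The orbit $\Gamma o$ contains the father of each of its vertices, and each of its vertices has the same number $r$ of sons in $\Gamma o$. If $r$ were $1$, then $\Gamma o$ would be $\{\alpha_j\}_{j\in\ZZ}$ and $\Gamma$ would fix $\alpha$. Hence $r\ge2$. An element that maps a vertex to one of its brothers fixes their father, so $[\Gamma_{y'}:\Gamma_y]=r$ for $y\in\Gamma o$. The left Haar measure $\lambda$ with $\lambda(\Gamma_o)=1$ therefore satisfies
\begin{equation}\label{eq:haar}
\lambda(\Gamma_y)=r^{-\phi(y)}\qquad(y\in\Gamma o).
\end{equation}

We say that $g$ tends to an end if $go$ does. Let $\partial\Gamma$ be the set of ends that are limits of elements of $\Gamma$, and $\bG=\partial\Gamma\setminus\{\omega\}$. Put $b(g)=gs^{-\phi(g)}\in\horg$. If $g\to\beta\in\bG$, then $\phi(g)\to+\infty$. Since $b(g)\alpha_{\phi(g)}=go$, for each $j$ we eventually have $b(g)\alpha_j=\beta_j$. Thus
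\begin{equation}\label{eq:bg}
b(g)\text{ stays in a compact set, and its cluster points map $\alpha$ to $\beta$.}
\end{equation}
In particular the proper map $b\mapsto b\alpha$ identifies $\horg/K_\alpha$ with $\bG$. A Radon measure $m$ on $\bG$ has a unique right $K_\alpha$-invariant lift to $\horg$, namely
\[
\overline m(f)=\int_{\bG}\int_{K_\alpha}f(b_\upsilon k)\,dk\,m(d\upsilon),
\]
where $b_\upsilon\in\horg$ maps $\alpha$ to $\upsilon$ and $dk$ is the Haar probability.

\subsection{Random walks and hypotheses}

Let $\mu$ be a probability whose support generates $\Gamma$ as a closed group. Let $X,X_1,X_2,\dots$ be independent with law $\mu$, and let $R_n=X_1\cdots X_n$, $R_0=e$. The \emph{potential kernel} is
\[
g*U(B)=\sum_{n\ge0}\PP[gR_n\in B].
\]
We always assume that $\phi(X)$ is integrable, and write $\mu(\phi)$ for its mean. The law $\mu$ is \emph{spread out} if some convolution power $\mu^{(n)}$ is not singular with respect to $\lambda$. Two more hypotheses will appear.
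\begin{itemize}
\item[(M)] Either $\mu(\phi)<0$ and $\EE|X|<\infty$, or $\mu(\phi)=0$ and $\EE|X|^2<\infty$.
\item[(HA)] For some choice of $s$, the stabilizer $A$ of $\alpha$ in $\Gamma$ is Abelian, and each element of $\Gamma$ can be written as $ta$ with $a\in A$ and $\lim_{n\to+\infty}s^nts^{-n}=e$.
\end{itemize}
Hypothesis (HA) is taken from \cite{Br}; it holds for instance for the $p$-adic affine group. For centered walks \cite{Br} assumes $\EE[\phi(X)^2+|b(X)|^{2+\varepsilon}]<\infty$. This implies (M), because $|X|\le|b(X)|+|\phi(X)|$.

A hat denotes the image of a measure under inversion. Thus a measure $m$ on $\bT$ is \emph{$\widehat\mu$-invariant} if $\EE\,m(XB)=m(B)$ for all Borel sets $B$.

\subsection{The renewal theorem}

Let $\ms$ be the counting measure on $\langle s\rangle$.

\begin{thm*}[Brofferio]\leavevmode
\begin{enumerate}
\item If $\mu(\phi)>0$, then $\lim_{g\to\beta}g*U=0$ for every $\beta\in\bG$.
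\item Under \textup{(M)}, formula \eqref{eq:m} below defines a non-zero $\widehat\mu$-invariant Radon measure $m$ on $\bT$, and every such measure is a multiple of $m$. It is carried by $\bG$. Its mass is $-1/\mu(\phi)$ if $\mu(\phi)<0$, and is infinite if $\mu(\phi)=0$.
\item Assume \textup{(M)}, and that $\mu$ is spread out or \textup{(HA)} holds. For $\beta\in\bG$ and any $b\in\Gamma$ with $b\alpha=\beta$,
\[
\lim_{g\to\beta}g*U=b*\ms*\widehat{\overline m}.
\]
\item Assume that $\mu$ is spread out, and that $\mu(\phi)>0$ or \textup{(M)} holds. Then $\lim_{g\to\omega}g*U=0$. Hence $g\mapsto g*U$ extends continuously to $\Gamma\cup\partial\Gamma$.
\end{enumerate}
\end{thm*}

The lift $m\mapsto\overline m$ is equivariant when $\Gamma$ acts on $\horg$ by $g\cdot b=gbs^{-\phi(g)}$. So (2) also says that $\overline m$ is, up to a constant, the only Radon measure on $\horg$ that is $\widehat\mu$-invariant and right $K_\alpha$-invariant. This is the form used in \cite{Br}.

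We first find the limit of $s^n*U$ on the sets $V(z\to\alpha_j)$, which needs no regularity of $\mu$. Regularity then shows that limit measures are left $K_\alpha$-invariant, and so are determined by their values on these sets.

\section{The Green function and a renewal equality}

\subsection{The chain on the vertices}

On tuples of vertices of a given length, consider the transition matrix $p(\bz,\by)=\PP[X\bz=\by]$. It is doubly stochastic, since $X$ acts by bijections. Its powers are $p_n(\bz,\by)=\PP[R_n\bz=\by]$, and its Green function $G=\sum_{n\ge0}p_n$ satisfies
\begin{equation}\label{eq:UG}
g*U\bigl(V(\bz\to\by)\bigr)=G(\bz,g^{-1}\by).
\end{equation}
The number $G(\bz,\by)$ is $G(\by,\by)$ times the probability of reaching $\by$ from $\bz$. Applying this also to the transposed chain, we get
\begin{equation}\label{eq:max}
G(\bz,\by)\le\min\{G(\bz,\bz),G(\by,\by)\}.
\end{equation}
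The same bound holds for any non-negative matrix whose row and column sums are at most $1$. Finally, for vertices $y,z$ and $x\in\Gamma$, we have $xz=y'$ exactly when $x^{-1}y$ is a son of $z$. Therefore
\begin{equation}\label{eq:sons}
p_n(z,y')=\sum_{w:\,w'=z}p_n(w,y),\qquad G(z,y')=\sum_{w:\,w'=z}G(w,y).
\end{equation}

The next lemma is a case of the transience of non-unimodular groups \cite{GKR}. Here it follows from \eqref{eq:sons}.

\begin{lem}\label{lem:trans}
For each compact $C\subset\Gamma$ we have $\sup_g g*U(C)<\infty$. Hence $G$ is finite and the family $\{g*U\}$ is vaguely relatively compact.
\end{lem}

\begin{proof}
Finitely many cosets $\gamma\Gamma_o$ cover $C$, and $g*U(\gamma\Gamma_o)=G(o,g^{-1}\gamma o)\le G(o,o)$. Suppose $G(o,o)=\infty$. The communicating class of $o$ is then recurrent, hence closed, for both $p$ and its transpose. So it is preserved by the support of $\mu$ and its inverse, and therefore equals $\Gamma o$. By Doeblin's ratio theorem \cite[\S I.9]{Ch}, an irreducible recurrent chain that preserves counting measure satisfies
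\[
\sum_{n\le N}p_n(z,y)\sim\sum_{n\le N}p_n(o,o)\qquad(N\to\infty)
\]
for all states $z,y$. Then \eqref{eq:sons}, with $y=o$ and $z=o'$, gives $1=r$, which is false.
\end{proof}

\subsection{Finite energy}

Let $\Lambda$ be the set of $x\in\Gamma$ such that
\[
\sum_{\by}\bigl(G(\bz,x^{-1}\by)-G(\bz,\by)\bigr)^2<\infty\qquad\text{for every tuple }\bz .
\]
It is a Borel set, and it is a subgroup by the triangle inequality in $\ell^2$. For $x\in\Lambda$,
\begin{equation}\label{eq:flat}
G(\bz,x^{-1}\by)-G(\bz,\by)\longrightarrow0\qquad\text{as $\by$ leaves every finite set.}
\end{equation}

\begin{lem}\label{lem:energy}
The subgroup $\Lambda$ is dense in $\Gamma$. If $\mu$ is spread out, then $\Lambda=\Gamma$.
\end{lem}

\begin{proof}
Fix $\bz$ and $0<\theta<1$. The function $f=\sum_n\theta^np_n(\bz,\cdot)$ is non-negative and lies in $\ell^1\subset\ell^2$. It solves $f-\theta Qf=1_{\{\bz\}}$, where $Qf=\EE[f\circ X^{-1}]$. Since $X$ permutes the tuples,
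\[
\EE\|f\circ X^{-1}-f\|_2^2=2\langle f,f-Qf\rangle\le2\langle f,f-\theta Qf\rangle=2f(\bz)\le2G(\bz,\bz).
\]
Let $\theta\uparrow1$. Fatou's lemma gives
\[
\EE\sum_{\by}\bigl(G(\bz,X^{-1}\by)-G(\bz,\by)\bigr)^2\le2G(\bz,\bz).
\]
There are countably many tuples, so $\mu(\Lambda)=1$ and $\Lambda$ is dense. Moreover $\mu^{(n)}(\Lambda)=1$ for all $n$, so $\lambda(\Lambda)>0$ if $\mu$ is spread out. A Borel subgroup of positive Haar measure is open (Steinhaus--Weil), hence closed, and then $\Lambda=\Gamma$.
\end{proof}

\subsection{Ladder times and the invariant measure}

We assume (M) for the rest of Section 2. Let $0=l_0<l_1<\cdots$ be the times at which $\phi(R_n)$ reaches a strict new minimum, and put $l=l_1$. These times are almost surely finite, and $\EE l<\infty$ if $\mu(\phi)<0$ \cite[\S XII.2]{Fe}. The following is a variant of \cite[Proposition 4]{CKW}.

\begin{lem}\label{lem:moment}
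$\EE|R_l|<\infty$.
\end{lem}

\begin{proof}
Put $\eta=-\phi(o\wedge R_lo)$, so that $|R_l|=2\eta+\phi(R_l)\le2\eta$. For some $n<l$, the vertex $o\wedge R_lo$ lies on the segment from $R_no$ to $R_{n+1}o$, which has length $|X_{n+1}|$. For this $n$ we have $\eta\le|X_{n+1}|-\phi(R_n)$. Hence
\[
\EE\eta\le\EE\sum_{n<l}\bigl(|X_{n+1}|-\phi(R_n)\bigr)^+=\sum_{i\ge0}N_i\,\EE(|X|-i)^+,
\]
where $N_i$ is the expected number of $n<l$ with $\phi(R_n)=i$. If $\mu(\phi)<0$, the sum is at most $\EE l\;\EE|X|$. If $\mu(\phi)=0$, apply \eqref{eq:max} to the walk $\phi(R_n)$ killed at time $l$. This gives $N_i\le N_0\le1/\PP[\phi(X)<0]<\infty$, and the sum is at most $N_0\,\EE|X|^2$.
\end{proof}

Let $Z_1,Z_2,\dots$ be independent copies of $R_l^{-1}$, independent of the walk, and put $\Pi_n=Z_1\cdots Z_n$. Then $\phi(Z_n)\ge1$ and $\tau=\EE\phi(Z_1)$ is finite. By Lemma \ref{lem:moment}, $|Z_n|/n\to0$ almost surely, so
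\[
\phi(\Pi_no\wedge\Pi_{n+1}o)\ge n-|Z_{n+1}|\longrightarrow+\infty .
\]
Thus $\Pi_n$ converges almost surely to a random end $\xi\in\bG$. Since $\Pi_n\upsilon\to\xi$ for all $\upsilon\in\bT$, the law $m_l$ of $\xi$ is the unique probability on $\bT$ with $\EE\,m_l(R_lB)=m_l(B)$ for all $B$. As in \cite{BBE,Br}, define
\begin{equation}\label{eq:m}
m(B)=\frac1\tau\,\EE\sum_{n=0}^{l-1}m_l(R_nB).
\end{equation}
This measure is carried by $\bG$. It is $\widehat\mu$-invariant, because
\[
\tau\,\EE\,m(XB)=\EE\sum_{n=1}^{l}m_l(R_nB)=\tau\,m(B).
\]
Its mass is $\EE l/\tau$. Wald's identity gives $\tau=-\mu(\phi)\,\EE l$ whenever $\EE l<\infty$. So the mass is $-1/\mu(\phi)$ if $\mu(\phi)<0$, and is infinite if $\mu(\phi)=0$.

\subsection{A renewal equality}

Since $R_{l_n}^{-1}$ has the law of $\Pi_n$, the Green function of the ladder walk is
\begin{equation}\label{eq:Gl}
G_l(z,y)=\sum_{n\ge0}\PP[R_{l_n}z=y]=\sum_{n\ge0}\PP[\Pi_ny=z].
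\end{equation}
Cutting the walk at the ladder times gives
\begin{equation}\label{eq:cut}
G(z,y)=\EE\sum_{n=0}^{l-1}G_l(R_nz,y).
\end{equation}

\begin{prop}\label{prop:renewal}
For every vertex $z$ and every integer $h\ge-\phi(z)$,
\begin{equation}\label{eq:renewal}
m(D_z)=\frac1\tau\,\EE\sum_{i=0}^{\phi(Z_1)-1}G(z,\xi_{i-h}).
\end{equation}
Consequently $m$ is a Radon measure, and
\begin{equation}\label{eq:limit}
\lim_{h\to+\infty}G(z,\alpha_{-h})=m(D_z).
\end{equation}
\end{prop}

\begin{proof}
The pair $(Z_{n+1},\Pi_n^{-1}\xi)$ is independent of $\Pi_n$ and has the law of $(Z_1,\xi)$. Moreover $\Pi_n$ maps the vertex $(\Pi_n^{-1}\xi)_j$ to $\xi_{\phi(\Pi_n)+j}$. Therefore
\[
\EE\sum_{i=0}^{\phi(Z_1)-1}G_l(z,\xi_{i-h})
=\EE\sum_{n\ge0}\ \sum_{i=0}^{\phi(Z_{n+1})-1}1_{[\xi_{\phi(\Pi_n)+i-h}=z]}
=m_l(D_z),
\]
because $\phi(\Pi_n)+i$ takes each non-negative integer value exactly once. For $n<l$ we have $\phi(R_nz)\ge\phi(z)$, so this identity holds with $R_nz$ in place of $z$. Sum it over $n<l$ and take expectations. By \eqref{eq:cut} and \eqref{eq:m} we obtain \eqref{eq:renewal}. In particular $m(D_z)\le G(z,z)<\infty$ by \eqref{eq:max}.

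The dense subgroup $\Lambda$ contains an element $x$ with $\phi(x)=1$, and $x^{-1}\alpha_{-h}=\alpha_{-h-1}$ for large $h$. So $G(z,\alpha_{-h-1})-G(z,\alpha_{-h})\to0$ by \eqref{eq:flat}. For each $i$ we have $\xi_{i-h}=\alpha_{i-h}$ when $h$ is large, and hence $G(z,\xi_{i-h})-G(z,\alpha_{-h})\to0$. Now \eqref{eq:limit} follows from \eqref{eq:renewal} by dominated convergence, with dominating variable $\phi(Z_1)G(z,z)$.
\end{proof}

The next corollary completes part (2) of the Theorem.

\begin{cor}
Every $\widehat\mu$-invariant Radon measure $\rho$ on $\bT$ is a multiple of $m$.
\end{cor}

\begin{proof}
Suppose $\rho\ne0$. The function $M(z)=\rho(D_z)$ is non-negative and $p$-harmonic, and $M(y)>0$ for some $y=\alpha_{-h}$. Stopping the chain when it reaches $y$ gives
\[
M\ge c\,G(\cdot,y),\qquad c=M(y)/G(y,y)>0.
\]
Sum this over the sons of a vertex. By \eqref{eq:sons} we get $M\ge c\,G(\cdot,y')$, with the same $c$. Iterating and using \eqref{eq:limit}, we find $\rho\ge cm$.

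Now let $c^*$ be the largest constant with $\rho\ge c^*m$. The Radon measure $\rho-c^*m$ is $\widehat\mu$-invariant and dominates no positive multiple of $m$. By the previous paragraph it is zero.
\end{proof}

\section{Limits of the potential kernel}

Put $u(y)=G(o,y)$. If $g$ tends to $\omega$, or to a point of $\bG$, then so does $\gamma^{-1}g$, and $g*U(\gamma\Gamma_o)=u((\gamma^{-1}g)^{-1}o)$. For parts (1) and (4) it is therefore enough to show that $u(g^{-1}o)\to0$.

\subsection{Limits near $\bT$}

\begin{proof}[Proof of part \textup{(1)}]
If $\mu(\phi)>0$, the walk $\phi(R_n)$ tends to $+\infty$, and its expected number $C$ of visits to $0$ is finite. Hence
\begin{equation}\label{eq:pos}
u(y)\le C\,\PP\bigl[\min_n\phi(R_n)\le\phi(y)\bigr]\longrightarrow0\qquad\text{as }\phi(y)\to-\infty.
\end{equation}
When $g\to\beta\in\bG$, the height of $g^{-1}o$ does tend to $-\infty$.
\end{proof}

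For part (3) we first characterize the proposed limit.

\begin{lem}\label{lem:char}
Assume \textup{(M)}, and let $b\in\Gamma$ and $\beta=b\alpha$. Then $\nu_\beta=b*\ms*\widehat{\overline m}$ is the only left $K_\beta$-invariant Radon measure on $\Gamma$ that gives mass $m(D_z)$ to $V(z\to\beta_j)$ for all $z$ and $j$. In particular it does not depend on the choice of $b$ and $s$.
\end{lem}

\begin{proof}
By definition,
\[
\nu_\beta(f)=\sum_{i\in\ZZ}\int_{\bG}\int_{K_\alpha}f(bs^ikb_\upsilon^{-1})\,dk\,m(d\upsilon).
\]
This is left invariant under $K_\beta=bK_\alpha b^{-1}$, since $s$ normalizes $K_\alpha$. The element $bs^ikb_\upsilon^{-1}$ maps $\upsilon$ to $\beta$. So it maps $z$ to $\beta_j$ for exactly one $i$ if $\upsilon\in D_z$, and for no $i$ otherwise. This gives the stated masses.

A left $K_\beta$-invariant Radon measure is determined by its image in $K_\beta\backslash\Gamma$. The map $x\mapsto(x^{-1}\beta,\phi(x))$ identifies this quotient with $\bG\times\ZZ$, and $V(z\to\beta_j)$ is the preimage of $D_z\times\{j-\phi(z)\}$. Uniqueness follows.
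\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
By Lemma \ref{lem:char} we may choose $s$ freely; under (HA) we take the one given there. Let $\nu$ be the limit of $s^n*U$ along some sequence $n\to+\infty$. Along the same sequence, \eqref{eq:UG}, \eqref{eq:limit} and \eqref{eq:flat} give
\[
\nu\bigl(V(z\to\alpha_j)\bigr)=\lim G(z,\alpha_{j-n})=m(D_z),\qquad
\lim s^nx*U=\nu\quad(x\in\Lambda).
\]
We claim that $\nu$ is left $K_\alpha$-invariant.

If $\mu$ is spread out, then $K_\alpha\subset\Lambda$. Conjugation by $s^n$ preserves the Haar probability of $K_\alpha$, so by dominated convergence
\[
\int_{K_\alpha}k*\nu\,dk=\lim\int_{K_\alpha}ks^n*U\,dk=\lim\int_{K_\alpha}s^nk*U\,dk=\nu .
\]
This proves the claim in that case.

Under (HA), $\pi(x)=\lim s^nxs^{-n}$ defines a Borel homomorphism $\Gamma\to A$ that is the identity on $A\supset K_\alpha$. Like every Borel homomorphism between Polish groups, it is continuous \cite[Theorem 9.10]{Ke}. For $x\in\Lambda$,
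\[
\nu=\lim\,(s^nxs^{-n})*(s^n*U)=\pi(x)*\nu .
\]
By density this holds for all $x\in\Gamma$. Taking $x\in K_\alpha$ proves the claim.

Lemma \ref{lem:char} now gives $\nu=\nu_\alpha$, so $s^n*U\to\nu_\alpha$ by relative compactness. Finally let $g\to\beta$, and write $g*U=b(g)*(s^{\phi(g)}*U)$. By \eqref{eq:bg}, every cluster point of $g*U$ has the form $b*\nu_\alpha$ with $b\alpha=\beta$, and so equals $\nu_\beta$.
\end{proof}

\subsection{Limit near $\omega$}

In \cite{Br} the following step is taken from \cite[Theorem 2.16]{El}. We deduce it from Lemma \ref{lem:energy}.

\begin{lem}\label{lem:low}
If $\mu$ is spread out, then for each $\varepsilon>0$ the set
\[
F_\varepsilon=\{y\in\Gamma o:\ \phi(y)\ge0,\ u(y)>\varepsilon\}
\]
is finite.
\end{lem}

\begin{proof}
Let $y\in\Gamma o$. The substitution $k=\gamma x$, followed by \eqref{eq:max} and \eqref{eq:haar}, gives
\begin{align*}
\int_{\Gamma_o}u(ky)\,\lambda(dk)
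&=\int_\Gamma\lambda\{k:\ ko=o,\ ky=\gamma o\}\,U(d\gamma)\\
&=\int_{V(y\to o)}G(xo,o)\,\lambda(dx)\ \le\ G(o,o)\,r^{-\phi(y)},
\end{align*}
since $V(y\to o)$ is a left coset of $\Gamma_y$. Now let $y$ run through a sequence of distinct vertices of $\Gamma o$ with $\phi(y)\ge0$, and fix $j\ge0$. As $\Lambda=\Gamma$, we have $u(ks^jy)-u(y)\to0$ for every $k\in\Gamma_o$. By dominated convergence,
\[
\limsup u(y)=\limsup\int_{\Gamma_o}u(ks^jy)\,\lambda(dk)\le G(o,o)\,r^{-j}.
\]
Since $j$ is arbitrary and $r\ge2$, it follows that $u(y)\to0$.
\end{proof}

\begin{proof}[Proof of part \textup{(4)}]
The function $\delta(y,z)=d(y,y\wedge z)$ is $\Gamma$-invariant. Let $g\to\omega$ and $y=g^{-1}o$. Then $\delta(y,o)=\delta(o,go)\to\infty$, and we must show that $u(y)\to0$. If $\mu(\phi)>0$, fix $j$ so that $u\le\varepsilon$ at heights less than $-j$, using \eqref{eq:pos}. Along those $y$ with $\phi(y)\ge-j$, we have $u(y)=u(s^jy)+o(1)\to0$ by \eqref{eq:flat} and Lemma \ref{lem:low}. As $\varepsilon>0$ is arbitrary, this case is settled.

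Assume (M). The number $u(y)$ is the expected number of visits of the Markov chain $R_n^{-1}y$ to $o$. Let $T$ be the first $n\ge0$ with $\phi(R_n^{-1}y)\ge0$. There is no visit before $T$, and $T$ is one of the ladder times. The strong Markov property gives
\[
u(y)=\EE\,u(R_T^{-1}y)\le\varepsilon+G(o,o)\sum_{z\in F_\varepsilon}G_l(z,y).
\]
The events $[\Pi_ny=z]$ in \eqref{eq:Gl} are disjoint, because $\phi(\Pi_n)$ is strictly increasing. On the $n$-th of them, $\delta(z,\Pi_no)=\delta(y,o)$. Thus
\[
G_l(z,y)\le\PP\Bigl[\sup_n\delta(z,\Pi_no)\ge\delta(y,o)\Bigr].
\]
The supremum is almost surely finite, since $\Pi_no\to\xi\ne\omega$. So $G_l(z,y)\to0$ for each $z$ in the finite set $F_\varepsilon$, and $\limsup u(y)\le\varepsilon$ for every $\varepsilon>0$.

Together with parts (1) and (3), this shows that the continuous map $g\mapsto g*U$ has a limit at every point of $\partial\Gamma$. These limits define its continuous extension.
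\end{proof}

\end{document}
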